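\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[The spectral gap of vortices]{The sharp spectral gap of critically coupled Abelian Higgs vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At critical coupling, the planar Abelian Higgs model has a static solution for any positions of $N$ vortices. These solutions have equal energy but different vibration frequencies. We prove that the lowest nonzero frequency is smallest exactly when all the vortices coincide, and that this minimum is nondegenerate up to translations. This identifies the best coercivity constant of the second variation that is valid for all $N$-vortex solutions. For large $N$ the constant is asymptotic to $j_0^2/(4N)$, where $j_0$ is the first zero of the Bessel function $J_0$.
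\end{abstract}

\maketitle

\section{Introduction}
The Abelian Higgs model describes flux tubes in superconductors and straight cosmic strings. On the border between type I and type II superconductivity, the energy of a complex field $\phi$ and a magnetic potential $A$ on $\R^2\simeq\C$ is
\begin{equation}\label{eq:energy}
E(\phi,A)=\frac12\int_{\R^2}\Bigl(\abs{D_1\phi}^2+\abs{D_2\phi}^2+B^2+\tfrac14(1-\abs{\phi}^2)^2\Bigr),
\end{equation}
where $D_j=\partial_j-iA_j$ and $B=\curl A$. Put $D_\pm=D_1\pm iD_2$. For fields of degree $N\geq1$, Bogomolny's identity \cite{Bogomolny} reads
\begin{equation}\label{eq:bog}
E(\phi,A)=\pi N+\frac12\int_{\R^2}\Bigl(\abs{D_+\phi}^2+\bigl(B-\tfrac12(1-\abs{\phi}^2)\bigr)^2\Bigr).
\end{equation}
Taubes \cite{Taubes,JaffeTaubes} showed that any $N$ points of the plane, repetitions allowed, are the zeros of a smooth configuration of energy $\pi N$, which is unique up to gauge transformations. Vortices at rest therefore exert no force on each other.

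This degeneracy is lifted when the vortices vibrate. Besides the zero modes that move them, they have \emph{shape modes}, whose squared frequencies are the eigenvalues below $1$ of the operator $-\Delta+\abs{\phi}^2$. For rotationally symmetric vortices these were computed numerically in \cite{GoodbandHindmarsh,AGM}. Alonso-Izquierdo, Garc\'ia Fuertes, Manton and Mateos Guilarte \cite{AGMM} followed them numerically over all configurations of two vortices, and found the lowest frequency to be smallest at zero separation. This accounts for the attraction seen in simulations of vibrating vortices \cite{KruschReesWinyard}. It raises the question whether, for every $N$, coincident vortices have the lowest frequency. We know of no earlier proof, even for $N=2$.

The same quantity measures the stability of vortices, since its square is the smallest nonzero eigenvalue of the second variation of \eqref{eq:energy}. A lower bound for it is a main ingredient in Stuart's justification of the geodesic approximation to vortex dynamics \cite{Stuart}. Halavati \cite{Halavati} proved a nonlinear stability estimate whose constant depends only on $N$. The constants in these works are not explicit.

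Here we answer the question for all $N$, and thereby find the optimal constant at the linear level. The result is Theorem~\ref{thm:main}, which is proved in Section~\ref{sec:proof}. In Section~\ref{sec:application} we draw the consequences for the energy \eqref{eq:energy}. The proof rests on Talenti's level set method \cite{Talenti}, in the form of a comparison of mass concentrations. That form was developed for equations with absorption by V\'azquez \cite{Vazquez}, see also \cite{Diaz}. We apply it to the magnetic field of the vortices and keep the isoperimetric remainder, which gives both the case of equality and the nondegeneracy.

\subsection{Definitions and the main theorem}
A \emph{configuration} is an unordered $N$-tuple $Z=(z_1,\dots,z_N)$ of points of $\C$. It is \emph{coincident} if $z_1=\dots=z_N$. Let $(\phi,A)$ be the solution with zeros $Z$, and set
\[
v=-\log\abs{\phi}^2,\qquad f(t)=1-e^{-t},\qquad W=f(v)=1-\abs{\phi}^2=2B .
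\]
We use the following facts from \cite[Chapter III]{JaffeTaubes}. The function $v$ is positive, $v+\sum_j\log\abs{z-z_j}^2$ is smooth, $v$ and $\nabla v$ decay exponentially, and
\begin{equation}\label{eq:taubes}
-\Delta v+f(v)=4\pi\sum_{j=1}^N\delta_{z_j},\qquad \int_{\R^2}W=4\pi N .
\end{equation}
The lowest shape frequency $\omega(Z)>0$ is defined by
\[
\omega(Z)^2=\inf\Bigl\{\int_{\R^2}\abs{\nabla\psi}^2+(1-W)\psi^2\ :\ \psi\in H^1(\R^2,\R),\ \norm{\psi}=1\Bigr\}.
\]
An attractive potential that vanishes at infinity always binds in the plane. Hence $\omega(Z)<1$, and the infimum is attained by a positive function. We write $\omega_N$ for the value of $\omega$ at $N$ coincident vortices.

To measure the distance from coincidence, let $\zeta=\frac1N\sum_jz_j$ and put
\begin{equation}\label{eq:delta}
\prod_{j=1}^N\bigl(z-(z_j-\zeta)\bigr)=z^N+\sum_{k=2}^Nc_kz^{N-k},\qquad \delta(Z)^2=\sum_{k=2}^N\abs{c_k}^2 .
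\end{equation}
The numbers $\zeta,c_2,\dots,c_N$ are the usual smooth coordinates on the space of configurations.

\begin{theorem}\label{thm:main}
Let $N\geq2$. Every configuration $Z$ of $N$ vortices satisfies
\begin{equation}\label{eq:main}
\omega(Z)\geq\omega_N,
\end{equation}
with equality if and only if $Z$ is coincident. More precisely, there are constants $c,C>0$, depending only on $N$, such that
\begin{equation}\label{eq:stab}
c\min\{1,\delta(Z)^2\}\leq\omega(Z)^2-\omega_N^2\leq C\min\{1,\delta(Z)^2\}.
\end{equation}
Moreover, if $j_0\approx2.405$ denotes the first positive zero of $J_0$, then
\begin{equation}\label{eq:explicit}
\frac{j_0^2}{4(\sqrt N+1)^2}\leq\omega_N^2\leq\frac{j_0^2}{4(\sqrt N-\sqrt{\log N})^2}+\frac1{N^2}.
\end{equation}
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:basic} below, $\omega$ is continuous, is less than $\omega_1$, and tends to $\omega_1$ when all the vortices move apart. Its range on $N$-vortex configurations is thus exactly $[\omega_N,\omega_1)$. Numerically, $\omega_1^2\approx0.78$ and $\omega_2^2\approx0.54$, see \cite{AGM}.
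\end{remark}

\begin{remark}
For two vortices at a small distance $d$ we have $\delta=d^2/4$. The frequency then exceeds its minimum by a quantity of exact order $d^4$.
\end{remark}

\begin{remark}
The theorem concerns the global minimum. We do not exclude other local minima. In particular, we do not prove the monotonicity in $d$ that the computations of \cite{AGMM} show for $N=2$.
\end{remark}

\subsection{Notation}
The norm of $L^2(\R^2)$ is $\norm{\cdot}$. When several configurations occur we write $v_Z$ and $W_Z$. A subscript $N$ refers to $N$ vortices at the origin. By uniqueness $v_N$ is radial, and \eqref{eq:taubes} gives
\begin{equation}\label{eq:radial}
-2\pi r\,v_N'(r)=4\pi N-\int_{\abs z<r}W_N>0 .
\end{equation}
For a function $u\geq0$ vanishing at infinity, $u^\sharp$ is its decreasing rearrangement on $(0,\infty)$, and $u^*(z)=u^\sharp(\pi\abs z^2)$. The \emph{concentration} of $W$ is
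\[
M(a)=\int_0^aW^\sharp=\sup_{\abs S=a}\int_SW .
\]
The letters $c$ and $C$ denote positive constants that may depend on $N$ but not on $Z$.

\section{Proof of the theorem}\label{sec:proof}
A heuristic picture explains the result. When many vortices are packed together, $\abs\phi$ is nearly zero on a region $\Omega$ and nearly one outside it, as in the bag description of \cite{Bolognesi}. The shape of $\Omega$ depends on $Z$, but \eqref{eq:taubes} fixes its area to be $4\pi N$. At low energies $-\Delta+\abs\phi^2$ resembles the Dirichlet Laplacian on $\Omega$. The Faber--Krahn inequality then favours the disc, whose first eigenvalue is $j_0^2/(4N)$.

For finite $N$ the potentials $W_Z$ are not rearrangements of one another, so symmetrizing the eigenfunction is not enough. We also have to show that $W_N$ is more concentrated than every other $W_Z$. This is done in Lemma~\ref{lem:conc}. First we collect some consequences of the maximum principle.

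\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] One has $v_Z\leq\widetilde v_Z:=\frac1N\sum_jv_N(\cdot-z_j)$.
\item[(ii)] The function $Z\mapsto\omega(Z)$ is continuous.
\item[(iii)] Let $Z$ be the union of two nonempty configurations $Z'$ and $Z''$. Then $\omega(Z)<\omega(Z')$. In particular, $\omega_N$ is strictly decreasing in $N$.
\item[(iv)] In the situation of \textup{(iii)}, as $d=\dist(Z',Z'')\to\infty$ with $N$ fixed,
\[
\omega(Z)^2\geq\min\{\omega(Z')^2,\omega(Z'')^2\}-o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $u=v_Z-\widetilde v_Z$ is smooth and vanishes at infinity. Since $f$ is concave,
\[
\Delta u=f(v_Z)-\frac1N\sum_jf\bigl(v_N(\cdot-z_j)\bigr)\geq f(v_Z)-f(\widetilde v_Z).
\]
So $u$ is subharmonic on $\{u>0\}$, and this set must be empty.

(ii) Let $Z_n\to Z$. The corresponding functions $u_n$ satisfy $-\widetilde v_{Z_n}\leq u_n\leq0$ and $\abs{\Delta u_n}\leq1$. They are therefore precompact in $C^1_{\rm loc}$. For any limit $u$, the function $\widetilde v_Z+u$ solves the equation in \eqref{eq:taubes} and vanishes at infinity. It equals $v_Z$ by the maximum principle. Hence $W_{Z_n}\to W_Z$ locally uniformly. By (i) the convergence is uniform, and the claim follows.

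(iii) The function $v_{Z'}-v_Z$ vanishes at infinity, tends to $-\infty$ at the points of $Z''$, and is subharmonic where it is positive. Thus $v_{Z'}\leq v_Z$ and $W_{Z'}\leq W_Z$. These two potentials have different integrals. Testing with the positive ground state for $Z'$ gives the strict inequality.

(iv) On the set $\{\dist(\cdot,Z'')>d/3\}$, the function $v_Z-v_{Z'}$ is smooth and subharmonic. By (i) it is at most $v_N(d/3)$ on the boundary. Hence $W_Z\leq W_{Z'}+v_N(d/3)$ on this set. The same holds with $Z'$ and $Z''$ exchanged. Choose functions $\chi',\chi''$ of $\dist(\cdot,Z')$ with $\chi'^2+\chi''^2=1$ and gradients $O(1/d)$, such that $\chi'=1$ where $\dist(\cdot,Z')\leq d/3$ and $\chi'=0$ where $\dist(\cdot,Z')\geq2d/3$. The claim follows from the identity
\[
\abs{\nabla\psi}^2=\abs{\nabla(\chi'\psi)}^2+\abs{\nabla(\chi''\psi)}^2-\bigl(\abs{\nabla\chi'}^2+\abs{\nabla\chi''}^2\bigr)\psi^2 .\qedhere
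\]
\end{proof}

Let $L(a)$ be the length of the level set $\{v=v^\sharp(a)\}$. We will see that for almost every $a$ it is a smooth, possibly disconnected curve that bounds a set of area $a$. Its isoperimetric deficit is
\[
\sigma(a)=1-\frac{4\pi a}{L(a)^2}\geq0 .
\]

\begin{lemma}\label{lem:conc}
The function $Y=M_N-M$ is nonnegative. For each compact interval $I\subset(0,\infty)$ there is $c_I>0$, depending only on $I$ and $N$, such that
\begin{equation}\label{eq:conc}
Y(a)\geq c_I\int_I\sigma\qquad\text{for all }a\in I .
\end{equation}
If $Z$ is not coincident, then $Y(a)>0$ for every $a>0$.
\end{lemma}

\begin{proof}
Away from $Z$ we have $\Delta v=W>0$. The critical points of $v$ thus form a null set, and so does each level set. Consequently $\mu(t)=\abs{\{v>t\}}$ is a continuous decreasing bijection of $(0,\infty)$, with inverse $v^\sharp$. By Sard's theorem almost every $t$ is a regular value. By the coarea formula the preimage of the set of critical values is null, so $v^\sharp(a)$ is a regular value for almost every $a$.

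Let $t$ be a regular value and $a=\mu(t)$. Integrating \eqref{eq:taubes} over $\{v>t\}$ and using the coarea formula, we find
\[
\int_{\{v=t\}}\abs{\nabla v}=4\pi N-M(a),\qquad\int_{\{v=t\}}\frac1{\abs{\nabla v}}=-\mu'(t).
\]
The Cauchy--Schwarz and isoperimetric inequalities give
\begin{equation}\label{eq:talenti}
-\mu'(t)\bigl(4\pi N-M(a)\bigr)\geq L(a)^2\geq4\pi a .
\end{equation}
In particular $-\mu'\geq\mu/N$ almost everywhere. As $\mu$ is monotone, it follows that $v^\sharp$ is locally Lipschitz. For almost every $a$, \eqref{eq:talenti} says that
\begin{equation}\label{eq:R}
R(a):=(v^\sharp)'(a)+\frac{4\pi N-M(a)}{4\pi a}\geq\frac{4\pi N-M(a)}{4\pi a}\,\sigma(a)\geq0 .
\end{equation}
For coincident vortices $R$ vanishes, by \eqref{eq:radial}.

Put $w=v_N^\sharp-v^\sharp$. Since $W^\sharp=f(v^\sharp)$, we obtain the linear system
\begin{equation}\label{eq:system}
Y'=kw,\qquad w'=\frac{Y}{4\pi a}-R,\qquad\text{where}\quad k=\int_0^1e^{-sv_N^\sharp-(1-s)v^\sharp}\id s .
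\end{equation}
The function $k$ is continuous and positive. Both $W$ and $W_N$ are bounded and have integral $4\pi N$, so $Y$ tends to zero at $0$ and at $\infty$. Suppose that $Y$ has a negative minimum at $a_0$. Then $w(a_0)=0$, and $w'<0$ almost everywhere near $a_0$. Thus $Y'<0$ just to the right of $a_0$, which is absurd. This proves $Y\geq0$.

Next let $I=[a_1,a_2]$, and put $a_-=a_1/2$ and $a_+=2a_2$. Lemma~\ref{lem:basic}(i) gives $v^\sharp(a)\leq v_N^\sharp(a/N)$. Hence $k_0\leq k\leq1$ on $[a_-,a_+]$, with $k_0>0$ independent of $Z$. By \eqref{eq:system},
\[
\mathcal LY:=-\Bigl(\frac{Y'}{k}\Bigr)'+\frac{Y}{4\pi a}=R .
\]
Let $y_\pm$ solve $\mathcal Ly_\pm=0$ with $y_\pm(a_\pm)=0$ and $(y_\pm'/k)(a_\pm)=\mp1$. The Dirichlet Green function of $\mathcal L$ on $[a_-,a_+]$ is
\[
G(a,s)=\frac{y_-(\min\{a,s\})\,y_+(\max\{a,s\})}{y_-(a_+)} .
\]
The equation gives $y_\pm(a)\geq k_0\abs{a-a_\pm}$, and Gronwall's inequality bounds $y_-(a_+)$ from above in terms of $I$. So $G$ has a positive lower bound on $I\times I$ that does not depend on $Z$. Since $Y(a_\pm)\geq0$ and $R\geq0$, we have
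\[
Y(a)\geq\int_IG(a,s)R(s)\id s\qquad(a\in I).
\]
Now \eqref{eq:conc} follows from \eqref{eq:R}, because $4\pi N-M\geq4\pi N-M_N(a_2)>0$ on $I$.

Finally, if $Z$ is not coincident, then $\{v>t\}$ is disconnected for all large $t$. So $\sigma>0$ almost everywhere near $0$. As $I$ is arbitrary, \eqref{eq:conc} shows that $Y>0$.
\end{proof}

The last lemma describes the solution when the vortices are close together.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(i)] If $\delta(Z)$ is small enough, then $\omega(Z)^2\leq\omega_N^2+C\delta(Z)^2$.
\item[(ii)] Let $Z_n$ be configurations with $0<\delta(Z_n)\to0$, and let $\sigma_n$ be their deficits. For every compact interval $I\subset(0,\infty)$ of positive length,
\[
\liminf_{n\to\infty}\ \delta(Z_n)^{-2}\int_I\sigma_n>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $Z$ so that $\zeta=0$. Write $\varepsilon=\delta(Z)$, and let $P$ be the polynomial in \eqref{eq:delta}. Put $\rho=e^{-v}$, $\rho_N=e^{-v_N}$ and $g=\rho_N\abs z^{-2N}$. The function $g$ is smooth, positive and radial, and $g\leq C(1+\abs z)^{-2N}$. The function
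\[
\eta=v-v_N+\log\abs{P/z^N}^2
\]
is smooth and vanishes at infinity. We have $\rho=g\abs P^2e^{-\eta}$ and $-\Delta\eta=\rho-\rho_N$. Therefore
\begin{equation}\label{eq:eta}
-\Delta\eta+(\rho_N+F)f(\eta)=F,\qquad F=g\bigl(\abs P^2-\abs z^{2N}\bigr),\qquad\abs F\leq C_0\varepsilon .
\end{equation}

Fix $\vartheta\in C_c^\infty(\R^2)$ equal to $\abs z^2/4$ on the unit disc. The coefficient $\rho_N+F$ is nonnegative, and for small $\varepsilon$ it has a fixed positive lower bound outside this disc. So for a large constant $K$ the function $\chi=K-\vartheta$ satisfies
\begin{equation}\label{eq:barrier}
\chi\geq1,\qquad-\Delta\chi+\tfrac12(\rho_N+F)\chi\geq1,\qquad-\Delta\chi+\rho_N\chi\geq1 .
\end{equation}
For $0\leq t\leq1$ we have $f(t)\geq t/2$ and $f(-t)\leq-t$. Hence $C_0\varepsilon\chi$ is a supersolution of \eqref{eq:eta} and $-C_0\varepsilon\chi$ is a subsolution. By the maximum principle, uniformly on $\R^2$,
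\begin{equation}\label{eq:lin}
\eta=O(\varepsilon),\qquad\rho-\rho_N=O(\varepsilon),\qquad-\Delta\eta+\rho_N\eta=F+O(\varepsilon^2).
\end{equation}

(i) Let $\langle\cdot\rangle$ denote the mean over the polar angle $\theta$. Then
\[
\langle F\rangle=g\sum_{k=2}^N\abs{c_k}^2r^{2N-2k}=O(\varepsilon^2).
\]
Averaging the last equation of \eqref{eq:lin} and using \eqref{eq:barrier} again, we get $\langle\eta\rangle=O(\varepsilon^2)$. Thus $\langle\rho-\rho_N\rangle=-\Delta\langle\eta\rangle=O(\varepsilon^2)$. The ground state for coincident vortices is radial, and using it as a trial function proves (i).

(ii) It is enough to prove the claim along a subsequence of any given subsequence. We may thus assume that $c_k/\varepsilon\to q_k$, where $\sum\abs{q_k}^2=1$. By \eqref{eq:lin} we may also assume that $\eta/\varepsilon$ converges in $C^1_{\rm loc}(\R^2)$ to a bounded function $\eta_1$. It solves
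\[
-\Delta\eta_1+\rho_N\eta_1=2\rho_N\Re\sum_{k=2}^Nq_kz^{-k}.
\]
Consequently, in $C^1_{\rm loc}(\R^2\setminus\{0\})$,
\[
\frac{v-v_N}{\varepsilon}\longrightarrow\xi:=\eta_1-2\Re\sum_{k=2}^Nq_kz^{-k},\qquad-\Delta\xi+\rho_N\xi=0 .
\]
Write $\xi=\sum_l\xi_l(r)e^{il\theta}$, and pick $k\geq2$ with $q_k\neq0$. The coefficient $\xi_k$ solves a homogeneous linear ordinary differential equation and is unbounded at $r=0$. Its zeros are therefore isolated.

Fix $a\in I$ and let $r_a=\sqrt{a/\pi}$. Rearrangement does not increase uniform distances, so \eqref{eq:lin} gives $v^\sharp(a)=v_N(r_a)+\varepsilon\tau$ with $\tau$ bounded. Since $v_N'<0$, for large $n$ the level set $\{v=v^\sharp(a)\}$ is a graph $r=r_a(1+\varepsilon s(\theta))$, and
\[
s(\theta)=\frac{\xi(r_a,\theta)-\tau}{r_a\abs{v_N'(r_a)}}+o(1)\qquad\text{in }C^1 .
\]
Expanding its length and the area that it encloses, we find
\[
\frac{L(a)^2}{4\pi a}=1+\varepsilon^2\bigl(\langle s'^2\rangle-\langle s^2\rangle+\langle s\rangle^2\bigr)+O(\varepsilon^3).
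\]
By Parseval's identity,
\[
\frac{\sigma_n(a)}{\varepsilon^2}\longrightarrow\frac1{r_a^2\,v_N'(r_a)^2}\sum_{l\neq0}(l^2-1)\abs{\xi_l(r_a)}^2 .
\]
The limit is positive for all but finitely many $a\in I$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\psi$ be the normalized positive ground state for $Z$, and put $m(s)=\abs{\{\psi^2>s\}}$. The layer cake formula gives
\[
\int_{\R^2}W\psi^2\leq\int_0^\infty M(m(s))\id s,\qquad\int_{\R^2}W_N(\psi^*)^2=\int_0^\infty M_N(m(s))\id s .
\]
The second relation holds because $W_N$ is radially decreasing. We also have $\norm{\psi^*}=1$ and $\norm{\nabla\psi^*}\leq\norm{\nabla\psi}$, see \cite[Lemma 7.17]{LiebLoss}. Taking $\psi^*$ as a trial function for $\omega_N$ yields
\begin{equation}\label{eq:key}
\omega(Z)^2-\omega_N^2\geq\int_0^\infty Y(m(s))\id s .
\end{equation}
With Lemma~\ref{lem:conc}, this proves \eqref{eq:main} and its case of equality.

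We turn to \eqref{eq:stab}. The upper bound follows from Lemma~\ref{lem:local}(i) and $\omega(Z)<1$. For the lower bound we need to control $m$ uniformly in $Z$. Let $b=1-\omega_1^2>0$. Lemma~\ref{lem:basic}(iii) implies $\int W\psi^2\geq b$. Since $\norm{\nabla\psi}\leq1$, Ladyzhenskaya's inequality gives $\int\psi^4\leq2$. Hence, for $s>0$,
\[
b\leq4\pi Ns+\int_{\{\psi^2>s\}}\psi^2\leq4\pi Ns+\sqrt{2m(s)} .
\]
Also $m(s)\leq1/s$. Put $s_0=b/(8\pi N)$. For $s_0/2\leq s\leq s_0$, the number $m(s)$ thus lies in the fixed interval $I=[b^2/8,\,2/s_0]$. By \eqref{eq:key} and \eqref{eq:conc},
\begin{equation}\label{eq:deficit}
\omega(Z)^2-\omega_N^2\geq c\int_I\sigma .
\end{equation}

Suppose that the lower bound in \eqref{eq:stab} fails. Then there are non-coincident configurations $Z_n$ with centre $\zeta=0$ such that
\begin{equation}\label{eq:contra}
\frac{\omega(Z_n)^2-\omega_N^2}{\min\{1,\delta(Z_n)^2\}}\longrightarrow0 .
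\end{equation}
In particular $\omega(Z_n)\to\omega_N$. Assume first that the diameters are unbounded. Along a subsequence, $Z_n$ then splits into two parts whose distance tends to infinity. Lemma~\ref{lem:basic}(iii), (iv) and \eqref{eq:main}, applied to these parts, give $\liminf\omega(Z_n)\geq\omega_{N-1}>\omega_N$. This is impossible, so a subsequence of $Z_n$ converges. Its limit is coincident, by continuity and the case of equality in \eqref{eq:main}. Hence $\delta(Z_n)\to0$. But then \eqref{eq:deficit} and Lemma~\ref{lem:local}(ii) contradict \eqref{eq:contra}.

It remains to prove \eqref{eq:explicit}. Let $r_0=2\sqrt N$. We have $M_N(a)\leq\min\{a,4\pi N\}$, and the right side is the concentration of the indicator function of the disc of radius $r_0$. The argument for \eqref{eq:key} therefore shows that $\omega_N^2$ is at least the bottom of the spectrum of $-\Delta+\mathbf 1_{\{r>r_0\}}$. Put $\gamma=j_0/(r_0+2)$ and $\kappa=\sqrt{1-\gamma^2}$, and consider the positive function
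\[
h(r)=\begin{cases}J_0(\gamma r),&r\leq r_0,\\ J_0(\gamma r_0)\,e^{-\kappa(r-r_0)},&r\geq r_0 .\end{cases}
\]
It satisfies $(-\Delta+\mathbf 1_{\{r>r_0\}})h\geq\gamma^2h$ away from the circle $r=r_0$. The inequality holds weakly across the circle provided that
\begin{equation}\label{eq:kink}
\gamma J_1(\gamma r_0)\leq\kappa J_0(\gamma r_0).
\end{equation}
The positive zeros $j_0<j_1<\dots$ of $J_0$ satisfy $\sum j_n^{-2}=1/4$. Hence, for $0<x<j_0$,
\[
\frac{J_1(x)}{J_0(x)}=\sum_{n\geq0}\frac{2x}{j_n^2-x^2}\leq\frac{x/2}{1-x^2/j_0^2}.
\]
This gives \eqref{eq:kink}, since
\[
\gamma\,\frac{J_1(\gamma r_0)}{J_0(\gamma r_0)}\leq\frac{j_0^2\,r_0}{8(r_0+1)}<\frac34<\sqrt{1-\frac{j_0^2}{16}}\leq\kappa .
\]
Testing the inequality for $h$ with $u^2/h$, where $u\in C_c^\infty$, shows that the spectrum is bounded below by $\gamma^2$. This is the lower bound in \eqref{eq:explicit}.

For the upper bound, \eqref{eq:radial} and $W_N\leq1$ give
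\[
-v_N'(r)\geq\frac{r_0^2-r^2}{2r}\geq r_0-r\qquad(0<r\leq r_0).
\]
Thus $v_N(r)\geq(r_0-r)^2/2$ for these $r$. It follows that $1-W_N\leq N^{-2}$ on the disc of radius $r_0-2\sqrt{\log N}$. The first Dirichlet eigenfunction of this disc is the required trial function.
\end{proof}

\section{Application to the Abelian Higgs energy}\label{sec:application}
We now return to the functional \eqref{eq:energy}, and work in a smooth gauge in which $A$ is bounded.

\paragraph{\bf The second variation}
The link between the second variation and $-\Delta+\abs\phi^2$ comes from the factorization used by Weinberg \cite{Weinberg}, see also \cite{AGM}. We include the short computation. Perturb $(\phi,A)$ in the direction $(\eta,a)$, and write
\[
\beta=-i(a_1+ia_2),\qquad X=(\eta,\beta),\qquad\partial_\pm=\partial_1\pm i\partial_2 .
\]
By \eqref{eq:bog}, the second derivative of the energy is
\[
Q(X)=\norm{D_+\eta+\phi\beta}^2+\norm{\curl a+\Re(\bar\phi\eta)}^2 .
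\]
The perturbation is orthogonal to the gauge orbit when $\Im(\bar\phi\eta)=\dive a$. Consider the Dirac type operator
\[
\cD=\begin{pmatrix}D_+&\phi\\ \bar\phi&\partial_-\end{pmatrix},\qquad\cD^*=\begin{pmatrix}-D_-&\phi\\ \bar\phi&-\partial_+\end{pmatrix},
\]
where both have the domain $H^1(\R^2,\C^2)$. The second component of $\cD X$ has real part $\curl a+\Re(\bar\phi\eta)$ and imaginary part $\Im(\bar\phi\eta)-\dive a$. So $Q(X)=\norm{\cD X}^2$ whenever $X$ is orthogonal to the gauge orbit, and $\ker\cD$ is the space of zero modes.

In $\norm{\cD^*(p,q)}^2$ the mixed terms cancel, because $D_+\phi=0$. Moreover $\norm{D_-p}^2=\norm{D_+p}^2+2\int B\abs p^2$ and $2B+\abs\phi^2=1$. We obtain
\[
\norm{\cD^*(p,q)}^2=\norm{D_+p}^2+\norm p^2+\norm{\nabla q}^2+\norm{\phi q}^2 .
\]
The bottom of the spectrum of $\cD\cD^*$ is therefore $\omega(Z)^2$. The operator $\cD^*\cD$ has the same nonzero spectrum. Theorem~\ref{thm:main} now shows that, at every $N$-vortex solution,
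\[
Q(X)\geq\omega_N^2\norm X^2\geq\frac{j_0^2}{4(\sqrt N+1)^2}\norm X^2
\]
for all $X\in H^1$ orthogonal to the gauge orbit and to the zero modes. The first constant cannot be improved. Indeed, if $Z$ is coincident and $\psi$ is its real ground state, then $X=\cD^*(0,\psi)$ is admissible and gives equality. By \eqref{eq:explicit}, the second constant is asymptotically optimal as $N\to\infty$.

\paragraph{\bf Nearly critical coupling}
Multiply the last term of \eqref{eq:energy} by a parameter $\lambda$. On the critically coupled solution with zeros $Z$, the energy becomes
\[
\pi N+\frac{\lambda-1}{8}\int_{\R^2}W_Z^2 .
\]
This is the potential for slow vortex motion when $\lambda$ is close to $1$, see \cite{Stuart}. An integration by parts gives
\[
\int_{\R^2}W_N^2-\int_{\R^2}W_Z^2=\int_0^\infty\bigl(W_N^\sharp+W_Z^\sharp\bigr)Y'=-\int_0^\infty Y\,\bigl(W_N^\sharp+W_Z^\sharp\bigr)' .
\]
By Lemma~\ref{lem:conc} this is positive unless $Z$ is coincident. The coincident configurations are thus the only global minima of the potential for $\lambda<1$, and its only global maxima for $\lambda>1$.

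\end{document}
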